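\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\BK}{BK}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
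\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LV}{LV}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\title{Muro's unit axiom and the cubical Bousfield--Kan formula\\ in arbitrary monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every monoidal model category satisfies Muro's very strong unit axiom, and that its unit can be made cofibrant without changing the weak equivalences.
We then establish the cubical Bousfield--Kan formula of Arakawa, Carranza, and Kapulkin for all monoidal model categories and their modules, and determine exactly when it holds if no unit axiom is imposed.
\end{abstract}

\section*{Introduction}

The formula of Bousfield and Kan \cite{BK72} expresses a homotopy colimit in a simplicial model category as the realization of a bar construction.
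It extends to other model categories by means of frames \cite[Ch.~19]{Hir03}, \cite{Ara23}, at the price of choosing a resolution in every dimension.
Cubes are more economical: in a monoidal model category, the tensor powers of one interval already form a cocubical object, a point exploited by Lawson \cite{Law17}.
Arakawa, Carranza, and Kapulkin \cite[Thm.~8.5]{ACK25} used this to obtain a Bousfield--Kan formula whose only input is a cylinder of the monoidal unit.
Their theorem has two hypotheses: the monoidal model category is combinatorial, and it satisfies Muro's unit axiom.

The second hypothesis has its own history.
Hovey's definition of a monoidal model category \cite{Hov99} asks that a cofibrant replacement $q\colon Q\to\one$ of the unit remain a weak equivalence after tensoring with any \emph{cofibrant} object.
Muro's \emph{very strong unit axiom} asks for a replacement that remains a weak equivalence after tensoring with \emph{any} object.
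Under this axiom, cofibrant generation, and suitable smallness conditions, Muro proved that the unit can be made cofibrant \cite[Thms.~1 and 2]{Mur15}.
The axiom has since been imposed as a hypothesis, and \cite{Mur15,ACK25,Ara26} all remark that they know of no example violating it.

We first show that there is no such example, and that Muro's theorem needs none of its hypotheses.

\begin{theorem*}[cf.\ Theorems \ref{thm:muro} and \ref{thm:unit}]
Let $\V$ be any monoidal model category.
\begin{enumerate}
\item If $q\colon Q\to\one$ is a trivial fibration with $Q$ cofibrant, then $q\otimes X$ and $X\otimes q$ are weak equivalences for every object $X$. In particular, $\V$ satisfies Muro's unit axiom.
\item The category $\V$ has a monoidal model structure with the same weak equivalences in which $\one$ is cofibrant.
\end{enumerate}
\end{theorem*}

Our main theorem removes both hypotheses from the cubical Bousfield--Kan formula, and allows the diagram to live in any module over $\V$.

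\begin{theorem*}[Theorem \ref{thm:main}]
Let $\V$ be any monoidal model category, let $I$ be any cylinder of its unit, and let $\M$ be a $\V$-model category, for instance $\V$ itself.
For every small pointwise cofibrant diagram $F\colon\C\to\M$, there is a natural equivalence
\[
\hocolim F\;\simeq\;\int^{[1]^n\in\square} I^{\otimes n}\otimes\Br_n(\C,F),
\qquad\text{where}\quad
\Br_n(\C,F)=\coprod_{b\colon[1]^n\to\C}F(b(0^n)).
\]
The dual formula computes homotopy limits of pointwise fibrant diagrams.
\end{theorem*}

We also determine how much further the formula extends.
\begin{enumerate}
\item \emph{Arbitrary bases.}
The cubical nerve of $\C$ may be replaced by any cubical set $B$ mapping to it, and the formula then computes the colimit over the $\infty$-category presented by $B$ (Theorem \ref{thm:base}).
A finite $B$ gives a finite formula, whereas already the nerve of $[1]$ is infinite-dimensional.
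\item \emph{An exact criterion.}
If one keeps only the pushout-product axiom, the formula holds for all indexing categories if and only if it holds for $\C=[1]$ (Theorem \ref{thm:criterion}).
It can fail there for every cylinder of the unit, so Hovey's unit axiom cannot be dropped (Example \ref{ex:nounit}).
\item \emph{Cylinder functors.}
In any model category, $I\otimes-$ may be replaced by a functorial cylinder whose iterates are Reedy cofibrant (Theorem \ref{thm:cat}).
This condition is automatic for presheaf categories whose cofibrations are the monomorphisms (Corollary \ref{cor:presheaf}).
Without it the formula is false (Example \ref{ex:cyl}).
\end{enumerate}

The proof that Muro's axiom always holds rests on one observation: the two maps $q\otimes Q$ and $Q\otimes q$ from $Q\otimes Q$ to $Q$ are homotopic, and this homotopy can be used against noncofibrant objects.
The model structure with cofibrant unit is the one described by Muro; our contribution is a construction of its factorizations without the small object argument.
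For the formula itself we adapt the classical bar resolution, as presented in \cite{Shu06} and \cite[Ch.~5]{Rie14}, to cubes.
This avoids projective model structures, and it does not use the covariant and cocartesian model structures of \cite{ACK25}, which we do not revisit.

Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:unit} contains the two theorems on the unit.
In Section \ref{sec:formula} we prove the formula for cylinder functors.
We apply it to monoidal model categories and presheaf categories in Section \ref{sec:app}, and give the counterexamples in Section \ref{sec:counter}.

\medskip
\textbf{A note on terminology.}
``Monoidal model category'' always has Hovey's meaning (Definition \ref{def:mon}); no symmetry is assumed.
The homotopy colimit of a diagram in $\M$ is the colimit of its image in the $\infty$-categorical localization $\M_\infty$.
Our cube category $\square$ has no connections.
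It is the category denoted $\square_\varnothing$ in \cite[Thm.~8.5]{ACK25}.

\section{Preliminaries}\label{sec:prelim}

This section collects the facts we need about model categories and cubical sets.

Model categories have all small limits and colimits, but their factorizations need not be functorial.
A map is a weak equivalence if and only if it is invertible in the homotopy category, so weak equivalences have the 2-out-of-6 property.
By \emph{gluing} we mean the fact that coproducts, pushouts along cofibrations, and colimits of sequences of cofibrations preserve weak equivalences between diagrams of cofibrant objects \cite[Cor.~5.1.6, Lem.~5.2.6]{Hov99}.
We write $S\cdot X$ for the coproduct of copies of $X$ indexed by a set $S$.

\begin{definition}\label{def:mon}
A \emph{monoidal model category} is a biclosed monoidal category $\V$ with a model structure satisfying the following axioms.
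\begin{itemize}
\item \emph{Pushout-product axiom.} If $f$ and $g$ are cofibrations, then so is their pushout-product $f\pp g$, and it is trivial if $f$ or $g$ is.
\item \emph{Unit axiom.} For some weak equivalence $q\colon Q\to\one$ with $Q$ cofibrant, $q\otimes X$ and $X\otimes q$ are weak equivalences for all cofibrant $X$.
\end{itemize}
A \emph{$\V$-model category} is a model category $\M$ with a coherent action $\otimes\colon\V\times\M\to\M$ that is part of an adjunction of two variables, satisfies the pushout-product axiom, and is such that $q\otimes X$ is a weak equivalence for all cofibrant $X\in\M$.
A \emph{cylinder of the unit} is a factorization $\one\sqcup\one\to I\to\one$ of the codiagonal into a cofibration followed by a weak equivalence.
\end{definition}

By Ken Brown's lemma, these unit axioms do not depend on the choice of $q$.
We suppress associativity and unit isomorphisms.

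Call a diagram \emph{projectively cofibrant} if the map to it from the initial diagram has the left lifting property for pointwise trivial fibrations.
Recall that a Reedy category \emph{has fibrant constants} if its matching categories are empty or connected; the colimit functor is then left Quillen for the Reedy model structure \cite[Prop.~15.10.2, Thm.~15.10.8]{Hir03}.
The next lemma is standard, but we include a proof since no projective model structure is available.

\begin{lemma}\label{lem:hocolim}
Let $G\colon\mathcal D\to\M$ be a small diagram in a model category. Suppose that either
\begin{enumerate}
\item $G$ is projectively cofibrant, or
\item $\mathcal D$ is a Reedy category with fibrant constants and $G$ is Reedy cofibrant.
\end{enumerate}
Then the colimit cocone of $G$ is a colimit cocone in $\M_\infty$.
\end{lemma}

\begin{proof}
In both cases, the values of $G$ and its colimit are cofibrant.
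Let $Y$ be fibrant, with simplicial frame $Y_\bullet$.
The functor $h=\Hom(-,Y_\bullet)\colon\M^\op\to\sSet$ is right Quillen, and its left adjoint $K\mapsto Y^K$ sends $\Delta^0$ to $Y$ \cite[Cor.~5.4.4]{Hov99}.
A Quillen adjunction induces an adjunction of localizations \cite[Thm.~2.1]{MG16}, so $h$ models the functor $\Map_{\M_\infty}(-,Y)$ on cofibrant objects.

In case (1), the diagram $hG$ is injectively fibrant, because a pointwise trivial cofibration $K\to L$ induces a pointwise trivial fibration $Y^L\to Y^K$.
In case (2), it is Reedy fibrant, and the limit functor on $\mathcal D^\op$-diagrams is right Quillen.
In either case $h(\colim G)=\lim hG$ is a homotopy limit of Kan complexes, hence a limit in the $\infty$-category of spaces \cite[Thm.~4.2.4.1]{Lur09}.
As $Y$ was arbitrary, the claim follows.
\end{proof}

The category $\square$ has as objects the posets $[1]^n$, and is generated by the face and degeneracy maps.
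Composites of face maps are called \emph{faces}, and composites of degeneracies are called \emph{projections}.
Projections preserve the least vertex $0^n$ and the greatest vertex $1^n$.
We write $\cSet$ for the category of presheaves on $\square$, with its geometric product $\square^m\otimes\square^n=\square^{m+n}$.

Every cube of a cubical set is uniquely of the form $x\pi$ with $x$ nondegenerate and $\pi$ a projection.
Hence monomorphisms are built, skeleton by skeleton, from the boundary inclusions $i_n\colon\partial\square^n\to\square^n$.
The cubes of $\square^n$ outside $\partial\square^n$ are exactly the projections, and $i_m\pp i_n\cong i_{m+n}$.
We also use the cubical subset
\[
L^n=\{u\colon[1]^m\to[1]^n \mid u(0^m)\neq 0^n\}\subset\partial\square^n,
\]
which is the union of the faces $x_i=1$.
We have $L^0=\varnothing$, and $L^{n+1}\subset\square^{n+1}$ is the pushout-product of $\{1\}\subset\square^1$ with $L^n\subset\square^n$.

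The \emph{cubical nerve} $N\C$ of a category has the functors $[1]^n\to\C$ as its $n$-cubes, and there is a natural map $N\C\otimes N\mathcal D\to N(\C\times\mathcal D)$.
The \emph{triangulation} $T\colon\cSet\to\sSet$ is the cocontinuous functor with $T\square^n=(\Delta^1)^n$.
It preserves monomorphisms.
A map $B\to N\C$ is the same as a map from $TB$ to the simplicial nerve of $\C$.
Given such a map and an $n$-cube $b$ of $B$, we also write $b\colon[1]^n\to\C$ for its image, and we set $b_0=b(0^n)$ and $b_1=b(1^n)$.

\section{The unit of a monoidal model category}\label{sec:unit}

In this section, $\V$ is a monoidal model category and $q\colon Q\to\one$ is a \emph{trivial fibration} with $Q$ cofibrant.

\subsection{Muro's axiom}

\begin{theorem}\label{thm:muro}
Let $\M$ be a $\V$-model category.
Then $q_X=q\otimes X\colon Q\otimes X\to X$ is a weak equivalence for every object $X\in\M$.
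Likewise, $X\otimes q$ is a weak equivalence for every $X\in\V$.
\end{theorem}

The proof depends on the following lemma.

\begin{lemma}\label{lem:key}
Let $X\in\M$ be arbitrary, and let $a\colon A\to Q\otimes X$ be a map with $A$ cofibrant.
Then the maps
\[
a\circ q_A,\quad Q\otimes(q_X\circ a)\;\colon\; Q\otimes A\longrightarrow Q\otimes X
\]
are equal in $\Ho\M$.
\end{lemma}

\begin{proof}
Factor the codiagonal of $Q$ as a cofibration $(e_0,e_1)\colon Q\sqcup Q\to Z$ followed by a weak equivalence $s\colon Z\to Q$.
Consider the square
\[
\begin{array}{ccc}
(Q\otimes Q)\sqcup(Q\otimes Q)&\xrightarrow{\ (q\otimes Q,\ Q\otimes q)\ }&Q\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle q}\\[2pt]
Z\otimes Q&\xrightarrow{\ (q\otimes q)(s\otimes Q)\ }&\one.
\end{array}
\]
It commutes because $q(q\otimes Q)=q\otimes q=q(Q\otimes q)$.
The left map is a cofibration and $q$ is a trivial fibration, so there is a lift $H\colon Z\otimes Q\to Q$.
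Form the composite
\[
h\colon Z\otimes A\xrightarrow{\ Z\otimes a\ }Z\otimes Q\otimes X\xrightarrow{\ H\otimes X\ }Q\otimes X.
\]
Its restrictions to the two ends are
\begin{align*}
h(e_0\otimes A)&=(q\otimes Q\otimes X)(Q\otimes a)=a\circ q_A,\\
h(e_1\otimes A)&=(Q\otimes q\otimes X)(Q\otimes a)=Q\otimes(q_X\circ a).
\end{align*}
Since $A$ is cofibrant, $-\otimes A$ is left Quillen, so $s\otimes A$ is a weak equivalence.
Its two sections $e_0\otimes A$ and $e_1\otimes A$ are therefore equal in $\Ho\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:muro}]
Choose trivial fibrations $p\colon X'\to X$ and $a\colon A\to Q\otimes X$ with cofibrant domains.
Choose $b\colon A\to X'$ with $pb=q_Xa$, and consider
\[
Q\otimes A\xrightarrow{\ Q\otimes b\ }Q\otimes X'\xrightarrow{\ Q\otimes p\ }Q\otimes X\xrightarrow{\ q_X\ }X.
\]
The composite of the first two maps is $Q\otimes(q_Xa)$, which by Lemma \ref{lem:key} equals $aq_A$ in $\Ho\M$.
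The composite of the last two is $pq_{X'}$.
Both $aq_A$ and $pq_{X'}$ are weak equivalences by the unit axiom.
By 2-out-of-6, so is $q_X$.
For the last assertion, let $\V$ with the reversed tensor product act on itself.
\end{proof}

By naturality of $q_X$ and 2-out-of-3, we obtain:

\begin{corollary}\label{cor:detect}
The functors $Q\otimes-\colon\M\to\M$ and $-\otimes Q\colon\V\to\V$ preserve and reflect all weak equivalences. \qed
\end{corollary}

\begin{remark}
Theorem \ref{thm:muro} can fail for a cofibrant replacement that is not a fibration.
Let $\sSet$ act on $\sSet^\op$ by cotensors, and let $R$ be the simplicial set $0\to1\to2\to\cdots$ with no nondegenerate simplices of higher dimension.
Then $R\to\Delta^0$ is a weak equivalence, but the diagonal $R\to R^R$ is not.
Indeed, an edge of $R^R$ moves each vertex by at most one step, so $\id_R$ is not connected to a constant map.
\end{remark}

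\subsection{Making the unit cofibrant}

\begin{theorem}\label{thm:unit}
There is a monoidal model structure $\widetilde\V$ on $\V$ with the same weak equivalences, whose trivial fibrations are the trivial fibrations of $\V$ that are surjective on $\Hom(\one,-)$.
In particular, $\one$ is cofibrant in $\widetilde\V$.
Every $\V$-model category is a $\widetilde\V$-model category.
If $\V$ is left proper, or right proper, or symmetric and satisfies the monoid axiom, then the same holds for $\widetilde\V$.
\end{theorem}

Following \cite[Thm.~2]{Mur15}, factor $(q,\id)\colon Q\sqcup\one\to\one$ as a cofibration $(j,e)\colon Q\sqcup\one\to D$ followed by a weak equivalence $r\colon D\to\one$.
Note that $j$ is a weak equivalence.
Unqualified terms refer to the original model structure, and we define:
\begin{itemize}
\item a \emph{$\one$-trivial fibration} is a trivial fibration with the right lifting property for $\varnothing\to\one$;
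\item a \emph{$\one$-cofibration} is a map with the left lifting property for $\one$-trivial fibrations;
\item a \emph{$\one$-fibration} is a fibration with the right lifting property for $j$.
\end{itemize}
The map $j$ is a $\one$-cofibration, being a pushout of $\varnothing\to\one$ followed by a cofibration.

Every map $X\to Y$ factors as
\begin{equation}\label{eq:fact}
X\longrightarrow X\sqcup\Hom(\one,Y)\cdot\one\longrightarrow Z\longrightarrow Y,
\end{equation}
where the second map is a cofibration and the third is a trivial fibration.
This is a $\one$-cofibration followed by a $\one$-trivial fibration.
By the retract argument, the $\one$-cofibrations form the saturation of the cofibrations together with $\varnothing\to\one$.
Since $Q\otimes\one\cong Q\cong\one\otimes Q$ is cofibrant, Corollary \ref{cor:detect} gives:
\begin{itemize}
\item[$(\ast)$] The functors $Q\otimes-$ and $-\otimes Q$ send $\one$-cofibrations to cofibrations, and $\one$-cofibrations that are weak equivalences to trivial cofibrations.
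\end{itemize}
As in Muro's proof, it follows that a pushout of a coproduct of copies of $j$ is a weak equivalence, since $Q\otimes-$ sends it to a trivial cofibration.
The new point is that one round of such pushouts suffices.

\begin{lemma}\label{lem:fact}
Every map factors as a composite of trivial cofibrations and a pushout of a coproduct of copies of $j$, followed by a $\one$-fibration.
\end{lemma}

\begin{proof}
After factoring off a trivial cofibration, we may start with a fibration $p_0\colon X_0\to Y$.
Form $X_0\to X_1$ by attaching a copy of $j$ for each commutative square from $j$ to $p_0$.
Factor the induced map $X_1\to Y$ as a trivial cofibration $X_1\to X_2$ followed by a fibration $p_2$.
The composite $w\colon X_0\to X_2$ is a weak equivalence between fibrant objects of $\V_{/Y}$.
We show that $p_2$ has the right lifting property for $j$.

Let $x\colon Q\to X_2$ and $y\colon D\to Y$ satisfy $p_2x=yj$.
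As $Q$ is cofibrant, there is a map $x_0\colon Q\to X_0$ over $Y$ such that $wx_0$ is homotopic to $x$ in $\V_{/Y}$.
Choose a path object
\[
X_2\xrightarrow{\ c\ }P\xrightarrow{\ (\pi_0,\pi_1)\ }X_2\times_YX_2
\]
and a map $h\colon Q\to P$ with $\pi_0h=wx_0$ and $\pi_1h=x$.
The copy of $j$ attached for the square $(x_0,y)$ provides $\ell\colon D\to X_2$ with $\ell j=wx_0$ and $p_2\ell=y$.
Hence the square
\[
\begin{array}{ccc}
Q\sqcup\one&\xrightarrow{\ (h,\ c\ell e)\ }&P\\[2pt]
{\scriptstyle(j,e)}\big\downarrow&&\big\downarrow{\scriptstyle\pi_0}\\[2pt]
D&\xrightarrow{\quad\ \ell\ \quad}&X_2
\end{array}
\]
commutes.
It has a lift $H$, because $(j,e)$ is a cofibration and $\pi_0$ is a trivial fibration.
Then $\pi_1Hj=x$ and $p_2\pi_1H=p_2\pi_0H=y$, so $\pi_1H$ solves the lifting problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
We take the $\one$-cofibrations and $\one$-fibrations as the new cofibrations and fibrations.
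Both classes are closed under retracts.

A $\one$-trivial fibration is a $\one$-fibration and a weak equivalence, as $j$ is a $\one$-cofibration.
Conversely, let $p\colon X\to Y$ be a $\one$-fibration and a weak equivalence, and let $y\colon\one\to Y$.
Lift $yq$ to a map $x\colon Q\to X$, and then extend $x$ along $j$ to a lift $\ell$ of $yr$.
Then $\ell e$ lifts $y$, so $p$ is a $\one$-trivial fibration.

The two factorizations are given by \eqref{eq:fact} and Lemma \ref{lem:fact}, and one lifting axiom holds by definition.
For the other, let $i$ be a $\one$-cofibration and a weak equivalence, and write $i=pi'$ as in Lemma \ref{lem:fact}.
Then $p$ is a weak equivalence, hence a $\one$-trivial fibration, so $i$ is a retract of $i'$.
By construction, $i'$ has the left lifting property for $\one$-fibrations.
Thus $\widetilde\V$ is a model category.

The map $\varnothing\to\one$ is a unit for $\pp$.
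By saturation, $f\pp g$ is therefore a $\one$-cofibration whenever $f$ and $g$ are.
If one of them is also a weak equivalence, then
\[
Q\otimes(f\pp g)\otimes Q\cong(Q\otimes f)\pp(g\otimes Q)
\]
is a trivial cofibration by $(\ast)$, so $f\pp g$ is a weak equivalence by Corollary \ref{cor:detect}.
Similarly, if $g$ is a cofibration of a $\V$-model category, then $f\pp g$ is a cofibration, and $Q\otimes(f\pp g)\cong(Q\otimes f)\pp g$ shows that it is trivial if $f$ or $g$ is a weak equivalence.
The unit axioms hold since $\one$ is cofibrant.

Right properness is inherited because there are fewer fibrations.
Left properness and the monoid axiom follow by applying the cocontinuous functor $Q\otimes-$ and using $(\ast)$ and Corollary \ref{cor:detect}.
\end{proof}

\section{Cubical Bousfield--Kan formula}\label{sec:formula}

In this section, $\M$ is an arbitrary model category.
We prove the formula with an endofunctor of $\M$ in place of $I\otimes-$.

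\subsection{Precylinders and weights}

A \emph{precylinder} on $\M$ is an endofunctor $J$ with natural transformations $\iota_0,\iota_1\colon\id\to J$ and $\sigma\colon J\to\id$ such that $\sigma\iota_0=\sigma\iota_1=\id$.
Such data extend uniquely to a strict monoidal functor $[1]^n\mapsto J^n$ from $\square$ to the endofunctors of $\M$ \cite[Thm.~4.2]{GM03}.
The first coordinate corresponds to the outermost $J$.
For $K\in\cSet$ and $X\in\M$, set
\[
K\odot X=\int^{[1]^n\in\square}K_n\cdot J^nX.
\]
This is cocontinuous in $K$, and $\square^n\odot X=J^nX$.

\begin{definition}
A precylinder $J$ is
\begin{enumerate}
\item \emph{acyclic} if $\sigma_X$ is a weak equivalence for every cofibrant $X$;
\item \emph{admissible} if $i_n\odot X$ is a cofibration for all $n$ and all cofibrant $X$, that is, if the cocubical object $J^\bullet X$ is Reedy cofibrant;
\item \emph{exact} if $J$ is cocontinuous and, for every cofibration $f\colon X\to Y$, the map
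\[
JX\sqcup_{X\sqcup X}(Y\sqcup Y)\to JY
\]
is a cofibration.
\end{enumerate}
A \emph{functorial cylinder} is an acyclic precylinder such that $X\sqcup X\to JX$ is a cofibration for every cofibrant $X$.
\end{definition}

If $J$ is exact, then $K\odot X$ is cocontinuous in $X$, and $(K\otimes K')\odot X\cong K\odot(K'\odot X)$, as one checks on representables.
Hence $i_{n+1}\odot X$ is the map in (3) for $f=i_n\odot X$.
By induction, exact precylinders are admissible.

Fix a small category $\C$, a pointwise cofibrant diagram $F\colon\C\to\M$, and an admissible precylinder $J$.
A \emph{weight} is a functor $W\colon\C^\op\to\cSet$, and we put
\[
W\odot_\C F=\int^{a\in\C}W(a)\odot F(a).
\]
This is cocontinuous in $W$, and $(\C(-,a)\cdot K)\odot_\C F\cong K\odot F(a)$.
A weight is \emph{cellular} if it is the colimit of a sequence that starts at $\varnothing$ and whose maps are pushouts of coproducts of maps $\C(-,a)\cdot i_n$.

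\begin{definition}
For a cubical set $B$ over $N\C$, let $W_B(a)=B\times_{N\C}N(\C_{a/})$.
Its $n$-cubes are the pairs $(b\in B_n,\ f\colon a\to b_0)$.
We define
\[
\BK(B,F)=W_B\odot_\C F\;\cong\;\int^{[1]^n\in\square}\coprod_{b\in B_n}J^nF(b_0),
\]
where the isomorphism comes from interchanging the coends and applying the Yoneda lemma.
\end{definition}

Since base change in $\cSet$ preserves colimits, $\BK(-,F)$ is cocontinuous on $\cSet_{/N\C}$.
If $F$ is constant at $X$, then $\BK(B,F)\cong B\odot X$.

\begin{lemma}\label{lem:cell}
Let $A\subset A'$ be cubical sets over $N\C$.
Suppose that $A'$ is obtained from $A$ by attaching a family of cubes $b\colon\square^n\to A'$ along cubical subsets $K_b$ with $L^n\subset K_b\subset\square^n$.
Then $W_A\to W_{A'}$ is a pushout of the coproduct of the maps $\C(-,b_0)\cdot(K_b\subset\square^n)$.

In particular, every $W_B$ is cellular, and $\BK(-,F)$ sends monomorphisms to cofibrations.
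\end{lemma}

\begin{proof}
The cube $(b,\id_{b_0})$ determines a map $\C(-,b_0)\cdot\square^n\to W_{A'}$ that carries $\C(-,b_0)\cdot K_b$ into $W_A$.
The cubes of $A'$ outside $A$ are, without repetition, the cubes $bu$ with $u\notin K_b$.
Such a $u$ preserves the least vertex, so our map sends $(f,u)$ to $(bu,f)$.
The resulting square is thus bijective on the complements of the two inclusions, and so is a pushout.
The last assertions follow by taking $K_b=\partial\square^n$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
If $J$ is also acyclic, then the maps
\[
(\square^1\otimes K)\odot X\to K\odot X,\qquad(\square^1\otimes W)\odot_\C F\to W\odot_\C F
\]
are weak equivalences for every cubical set $K$, cofibrant object $X$, and cellular weight $W$.
\end{lemma}

\begin{proof}
Both sides of the first map are cocontinuous in $K$ and send monomorphisms to cofibrations.
For $K=\square^n$, the map is $\sigma_{J^nX}$, and $J^nX$ is cofibrant.
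The first claim now follows by gluing and induction on skeleta.
It implies the second claim for the weights $\C(-,a)\cdot K$, and gluing gives the general case.
\end{proof}

\subsection{Diagrams indexed by categories}

\begin{theorem}\label{thm:cat}
Let $J$ be an admissible functorial cylinder on a model category $\M$.
For every small pointwise cofibrant diagram $F\colon\C\to\M$, there is an equivalence $\BK(N\C,F)\simeq\hocolim F$, natural in $F$.
\end{theorem}

For exact precylinders, the same proof identifies the precise hypothesis.

\begin{theorem}\label{thm:criterion}
Let $J$ be an exact precylinder on a model category $\M$. The following are equivalent.
\begin{enumerate}
\item For every small category $\C$, there is an isomorphism $\BK(N\C,F)\cong\hocolim F$ in $\Ho\M$, natural in the pointwise cofibrant diagram $F\colon\C\to\M$.
\item Condition (1) holds for $\C=[1]$.
\item The map $N[1]\odot X\to X$ is a weak equivalence for every cofibrant $X$.
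\end{enumerate}
\end{theorem}

Both proofs use the \emph{bar resolution}
\[
RF\colon\C\to\M,\qquad RF(c)=\BK(N(\C_{/c}),F).
\]

\begin{lemma}\label{lem:bar}
If $J$ is admissible, then $RF$ is projectively cofibrant, and its colimit is $\BK(N\C,F)$.
\end{lemma}

\begin{proof}
Consider the diagram $c\mapsto N(\C_{/c})$ in $\cSet_{/N\C}$.
Its $n$-cubes are the pairs $(b\in N\C_n,\ b_1\to c)$, so its colimit is $N\C$.
Filter it by the preimages of the skeleta of $N\C$.
Projections preserve the greatest vertex, so the argument of Lemma \ref{lem:cell} shows that the $n$th stage attaches a copy of $\C(b_1,-)\cdot i_n$ for each nondegenerate $n$-cube $b$.

Now apply the cocontinuous functor $\BK(-,F)$.
We find that $RF$ has colimit $\BK(N\C,F)$, and that it is built from maps $\C(b_1,-)\cdot g$, where $g\colon\BK(\partial\square^n,F)\to\BK(\square^n,F)$ is a cofibration by Lemma \ref{lem:cell}.
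These maps have the left lifting property for pointwise trivial fibrations.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cat} and \ref{thm:criterion}]
For $c\in\C$, let $W=W_{N(\C_{/c})}$, so that $RF(c)=W\odot_\C F$.
The cubical set $W(a)$ is the nerve of the category of factorizations $a\to x\to c$.
Composition gives a map $W\to\C(-,c)$, and hence a map $\varepsilon\colon RF(c)\to F(c)$, natural in $c$ and $F$.
By Lemmas \ref{lem:hocolim} and \ref{lem:bar}, we have natural maps
\[
\hocolim F\longleftarrow\hocolim RF\xrightarrow{\ \simeq\ }\BK(N\C,F).
\]
To prove Theorem \ref{thm:cat} and the implication (3)$\Rightarrow$(1), it is therefore enough to show that $\varepsilon$ is a weak equivalence.

Sending $a\to c$ to the factorization $a\to c\xrightarrow{\id}c$ gives a section $\zeta$ of $\varepsilon$.
Each factorization $a\to x\xrightarrow{g}c$ maps via $g$ to the factorization $a\to c\xrightarrow{\id}c$ of its composite.
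This natural transformation is compatible with precomposition in $a$, so it gives maps of weights
\[
\square^1\otimes W\longrightarrow N[1]\otimes W\longrightarrow W.
\]
Thus, for $K=\square^1$ or $K=N[1]$, we obtain a map $(K\otimes W)\odot_\C F\to RF(c)$ that restricts to $\id$ and $\zeta\varepsilon$ on the two vertices of $K$.

The inclusions of these two vertices are sections of the projection $(K\otimes W)\odot_\C F\to RF(c)$.
In the situation of Theorem \ref{thm:cat}, this projection is a weak equivalence for $K=\square^1$, by Lemma \ref{lem:homotopy}.
Under condition (3), it is a weak equivalence for $K=N[1]$, since exactness identifies it with $N[1]\odot RF(c)\to RF(c)$ and $RF(c)$ is cofibrant.
In both cases $\zeta\varepsilon=\id$ in $\Ho\M$, so $\varepsilon$ is a weak equivalence.

The implication (1)$\Rightarrow$(2) is clear.
Assume (2).
Applying it to constant diagrams gives an isomorphism $\theta\colon X\to N[1]\odot X$ in $\Ho\M$, natural in the cofibrant object $X$.
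Let $\pi\colon N[1]\odot X\to X$ be the projection, and let $\iota$ be the section given by a vertex.
Then $\pi\theta$ and $\theta^{-1}\iota$ define natural endomorphisms of the identity functor of $\Ho\M$, so they commute.
Their composite in one order is $\pi\iota=\id$.
Hence $\pi\theta$ is invertible, which proves (3).
\end{proof}

\subsection{Diagrams indexed by cubical sets}

\begin{theorem}\label{thm:base}
Let $J$ be an admissible functorial cylinder on $\M$, let $F\colon\C\to\M$ be a small pointwise cofibrant diagram, and let $B$ be a cubical set over $N\C$.
Then $\BK(B,F)$ is a colimit of the diagram $TB\to\C\to\M_\infty$.
\end{theorem}

We first treat a single cube $b\colon\square^n\to N\C$.
Composing with the maps to the last vertex gives a map of weights $W_{\square^n}\to\C(-,b_1)$, and hence a map
\[
\lambda_b\colon\BK(\square^n,F)\to F(b_1),
\]
natural in $b\in\square_{/N\C}$.

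\begin{lemma}\label{lem:cube}
The map $\lambda_b$ is a weak equivalence.
\end{lemma}

\begin{proof}
It is a retraction of $F(b_1)=\BK(\{1^n\},F)\to\BK(\square^n,F)$.
We show that the latter map is a trivial cofibration.

List the vertices of $[1]^n$ as $v_0=1^n,v_1,\dots$, so that the number of zero coordinates is nondecreasing.
Let $A_r\subset\square^n$ consist of the cubes whose least vertex is among $v_0,\dots,v_r$.
This is a cubical subset, and $A_0=\{1^n\}$.
For $r\geq1$, the face of $\square^n$ running from $v_r$ to $1^n$ is a cube $\square^k$ with $k\geq1$, and $A_r$ is obtained from $A_{r-1}$ by attaching this cube along $L^k$.
By Lemma \ref{lem:cell}, it suffices to show that $(L^k\subset\square^k)\odot X$ is a trivial cofibration for cofibrant $X$.

By Lemma \ref{lem:homotopy}, the functor $-\odot X$ sends $\{1\}\otimes K\subset\square^1\otimes K$ to a trivial cofibration for every $K$.
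By stability under pushout and 2-out-of-3, it does the same to the pushout-product of $\{1\}\subset\square^1$ with any monomorphism.
The inclusion $L^k\subset\square^k$ is of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
The category $\square_{/B}$ of cubes of $B$ is a Reedy category, graded by dimension.
The matching category of a nondegenerate cube is empty.
That of a degenerate cube $x\pi$, with $x$ nondegenerate, has the terminal object $x$.
So $\square_{/B}$ has fibrant constants.

The tautological diagram $(b\colon\square^n\to B)\mapsto\square^n$ has colimit $B$, and its latching maps are the $i_n$.
Its images under $\BK(-,F)$ and under $T$ are therefore Reedy cofibrant, the latter for the Joyal model structure.
Let $\LV\colon\square_{/B}\to\C$ be the functor $b\mapsto b_1$.
Lemmas \ref{lem:hocolim} and \ref{lem:cube} give
\[
\BK(B,F)\simeq\hocolim(F\circ\LV).
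\]
Lemma \ref{lem:hocolim} also shows that a fibrant replacement $\mathcal K$ of $TB$ is the colimit of $b\mapsto[1]^{\dim b}$ in the $\infty$-category of $\infty$-categories.

Let $\mathcal E\to\square_{/B}$ be the Grothendieck construction of this last diagram.
Its objects are pairs $(b,v)$ with $v\in[1]^{\dim b}$, and a morphism $(b,v)\to(b',v')$ is a map $u\colon b\to b'$ with $u(v)\leq v'$.
By \cite[Cor.~3.3.4.3]{Lur09}, the colimit cocone induces a functor $\ell\colon\mathcal E\to\mathcal K$ that is a localization at the cocartesian morphisms.
Localizations are cofinal \cite[Prop.~7.1.10]{Cis19}.
The section $s\colon b\mapsto(b,1^{\dim b})$ is right adjoint to the projection, so it is cofinal as well.

The composite $\mathcal E\to\mathcal K\to\C$ is induced by the cocone formed by the functors $b\colon[1]^{\dim b}\to\C$, so it is $(b,v)\mapsto b(v)$.
Thus $\LV$ is the restriction of $\mathcal K\to\C$ along the cofinal functor $\ell s$.
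It follows that $\hocolim(F\circ\LV)$ is the colimit of $F$ over $\mathcal K$, or equivalently over $TB$.
\end{proof}

For example, if $B$ consists of two edges with a common source, then $\BK(B,F)$ is the double mapping cylinder.
If $B$ is an infinite chain of edges, it is the mapping telescope.

\section{Applications}\label{sec:app}

\subsection{Monoidal model categories}

\begin{theorem}\label{thm:main}
Let $\V$ be a monoidal model category, let $I$ be a cylinder of its unit, and let $\M$ be a $\V$-model category.
Let $F\colon\C\to\M$ be a small diagram.
\begin{enumerate}
\item If $F$ is pointwise cofibrant, then, naturally in $F$,
\[
\hocolim F\simeq\int^{[1]^n\in\square}I^{\otimes n}\otimes\Br_n(\C,F).
\]
More generally, for every cubical set $B$ over $N\C$, the colimit of $TB\to\C\to\M_\infty$ is
\[
\int^{[1]^n\in\square}I^{\otimes n}\otimes\coprod_{b\in B_n}F(b_0).
\]
\item If $F$ is pointwise fibrant, and $P$ denotes the right adjoint of $I\otimes-$, then
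\[
\holim F\simeq\int_{[1]^n\in\square}\ \prod_{b\colon[1]^n\to\C^\op}P^nF(b_0).
\]
\item If $\M=\V$, then (1) holds as soon as $F(c)\otimes Q$ is cofibrant for all $c$, where $Q\to\one$ is a trivial fibration with $Q$ cofibrant.
\end{enumerate}
\end{theorem}

\begin{proof}
The precylinder $J=I\otimes-$ is exact, by the pushout-product axiom for $\one\sqcup\one\to I$.
In particular, it preserves cofibrant objects.
We claim that it is acyclic.
By Corollary \ref{cor:detect}, the map $Q\otimes I\to Q$ is a weak equivalence.
Its domain is cofibrant, because $Q\sqcup Q\to Q\otimes I$ is a cofibration.
So for cofibrant $X\in\M$, the map $Q\otimes I\otimes X\to Q\otimes X$ is a weak equivalence.
As $Q\otimes-$ reflects weak equivalences, so is $I\otimes X\to X$.
Since $J$ preserves coproducts, part (1) follows from Theorems \ref{thm:cat} and \ref{thm:base}.

For (2), the pushout-product axiom shows that $P$ is an exact precylinder on $\M^\op$.
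A transformation between left Quillen functors is a weak equivalence on cofibrant objects if and only if its mate is a weak equivalence on fibrant objects \cite[Cor.~1.4.4]{Hov99}.
Hence $P$ is acyclic, and Theorem \ref{thm:cat} applies to $\C^\op\to\M^\op$.

For (3), we have $\BK(B,F)\otimes Q\cong\BK(B,F\otimes Q)$.
The maps $F\otimes Q\to F$ and $\BK(B,F)\otimes Q\to\BK(B,F)$ are weak equivalences by Theorem \ref{thm:muro}.
Now apply (1) to $F\otimes Q$.
\end{proof}

\begin{remark}
Lewis and Mandell \cite{LM07} developed an earlier method for handling a noncofibrant unit, based on \emph{semicofibrant} objects.
These include $\one$ and $I$, and the acyclicity of $I\otimes-$ is a statement of the kind they study.
Theorem \ref{thm:muro} places no condition on the object at all.
Part (3) above covers all diagrams of semicofibrant objects.
\end{remark}

\subsection{Presheaf categories}

\begin{corollary}\label{cor:presheaf}
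Let $\M$ be a category of presheaves of sets, with a model structure whose cofibrations are the monomorphisms.
Then every functorial cylinder on $\M$ is admissible, so Theorems \ref{thm:cat} and \ref{thm:base} apply to it.
\end{corollary}

\begin{proof}
Evaluating $J^\bullet X$ at an object of the site gives a cocubical set $S^\bullet$ for which $S^0\sqcup S^0\to S^1$ is injective.
For a face $\phi\colon[1]^k\to[1]^n$, write $S^\phi=S^k$.
We must show that the colimit of the $S^\phi$ over the poset of proper faces injects into $S^n$.
Each $\phi$ has a retraction, so $S^\phi\to S^n$ is injective.
Its image is the fixed set of the idempotent $e_\phi$ that overwrites the coordinates fixed by $\phi$.

Suppose that $x\in S^\phi$ and $y\in S^\psi$ have the same image $z\in S^n$.
If $\phi$ and $\psi$ fixed some coordinate at different values, then projecting $z$ to that coordinate would give an element of $S^1$ in the image of both endpoints, which is impossible.
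So $\phi$ and $\psi$ meet in a face $\chi$, and $e_\chi=e_\phi e_\psi$ fixes $z$.
Hence $z$ comes from an element of $S^\chi$.
By injectivity, this element maps to both $x$ and $y$, so they agree in the colimit.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We conclude by showing that the unit axiom cannot be removed from Theorem \ref{thm:main}, and that admissibility cannot be removed from Theorem \ref{thm:cat}.

\begin{example}\label{ex:nounit}
Give $\Set$ the model structure in which the cofibrations are the bijections and every map is a trivial fibration.
Give $\sSet$ the Kan--Quillen model structure.
On the combinatorial model category $\V=\Set\times\sSet$, define
\[
(S,X)\otimes(S',X')=\big(S\times S',\ (S\times X')\sqcup(X\times S')\sqcup(X\times X')\big).
\]
This is the cartesian product of $S\sqcup X$ and $S'\sqcup X'$, split into two summands.
It is a closed symmetric monoidal structure with unit $(\ast,\varnothing)$.
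Every cofibration is a pushout of one of the form $(\varnothing,i)$, so the pushout-product axiom follows from that of $\sSet$.

The only cylinder of the unit is $I=\one\sqcup\one$.
For this cylinder, $J^nY=\{0,1\}^n\cdot Y$, and so $K\odot Y=K_0\cdot Y$.
For the constant diagram $[1]\to\V$ at the cofibrant object $Y=(\varnothing,\Delta^0)$, the formula therefore gives $Y\sqcup Y$.
The homotopy colimit is $Y$.
\end{example}

\begin{example}\label{ex:cyl}
Consider the well-known model structure on $\Set$ in which the cofibrations are the injections, the fibrations are the surjections and the maps with empty domain, and a map is a weak equivalence unless it goes from the empty set to a nonempty one.
Every set is fibrant.
Let
\[
PS=S\sqcup(S\times S),
\]
let $\delta\colon S\to PS$ be the first inclusion, and let $(\pi_0,\pi_1)\colon PS\to S\times S$ be the diagonal on the first summand and the identity on the second.
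Then $\delta$ is a weak equivalence and $(\pi_0,\pi_1)$ is a fibration.
So $P$ is a functorial cylinder on $\M=\Set^\op$.

Let $\C$ be the span $x\leftarrow w\to y$, and let $F\colon\C\to\M$ correspond to the cospan of sets $\{0\}\to\{0,1\}\leftarrow\{1\}$.
This cospan is weakly equivalent to the constant diagram at a point, so $\hocolim F$ is represented by a nonempty set.
We claim that $\BK(N\C,F)$ is the empty set.

An element of this set is a family $z_b\in P^nF(b_0)$, indexed by the cubes $b$ of $N\C$ and compatible with the cubical operators.
Let $e$ be the edge $w\to x$, and let $b$ be the square $b(s,t)=e(\min(s,t))$.
Its faces $t=0$ and $t=1$ are the degenerate edge at $w$ and the edge $e$.
Therefore
\[
(P\pi_0)(z_b)=\delta(z_w),\qquad(P\pi_1)(z_b)=z_e.
\]
Every map of the form $Pf$ respects the decomposition into two summands.
So $z_b$, and hence $z_e$, lies in the first summand.
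The two endpoints of $z_e$ thus agree, which says that $z_w=0$.
The same argument for the edge $w\to y$ gives $z_w=1$, a contradiction.
\end{example}

\end{document}
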